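\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prob}[theo]{Problem}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Maximizing induced complete bipartite graphs and spectral power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Mubayi and Reiher initiated a systematic study of the maximum induced density of a graph $F$ among large graphs of edge density $x$. For stars and other complete bipartite graphs they found this maximum when $x$ is small. They left the larger densities open, already for the claw $K_{1,3}$.

In this paper, we determine the maximum at every edge density for all stars $K_{1,t}$ with $t\geq 3$, and for all $K_{s,t}$ with $2\leq s\leq t$ other than $K_{2,2}$ and $K_{2,3}$. It is always attained by a complete graph from which the edges of at most two disjoint cliques have been deleted. For $K_{1,2}$, $K_{2,2}$ and $K_{2,3}$ this statement is false. The proof carries over to induced subgraphs a method developed for cycles in tournaments by Chan, Grzesik, Kr\'al' and Noel and by Ma and Tang, which turns a density problem into an optimization of power sums of eigenvalues. We end with a conjecture on $K_{2,3}$.
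\end{abstract}

\section{Introduction}
We study induced complete bipartite subgraphs in graphs with a prescribed number of edges. For graphs $F$ and $G$, let $\rho(F,G)$ be the proportion of $|V(F)|$-subsets of $V(G)$ that induce a copy of $F$. For $x\in[0,1]$, let $I(F,x)$ be the largest possible limit of $\rho(F,G_n)$ along a sequence of graphs with $|V(G_n)|\to\infty$ and $\rho(K_2,G_n)\to x$.

The maximum of $I(F,x)$ over $x$ is the {\it inducibility} of $F$, introduced by Pippenger and Golumbic \cite{PG} in 1975. For complete bipartite graphs it is understood through the work of Bollob\'as, Nara and Tachibana \cite{BNT} and of Brown and Sidorenko \cite{BS}. See \cite{LMZ} for recent work on Tur\'an graphs.

Much less is known once the edge density is fixed. For cliques, the maximum is given by the Kruskal--Katona theorem, and the minimum by the theorems of Razborov \cite{Raz}, Nikiforov \cite{Nik} and Reiher \cite{Rei}. Liu, Mubayi and Reiher \cite{LMR} called the set of all limiting pairs of densities $(\rho(K_2,G_n),\rho(F,G_n))$ the {\it feasible region} of $F$. They showed that if $F$ is neither complete nor empty, then this set is exactly the region under the graph of $I(F,\cdot)$. They also pointed out that it was not known for any such $F$ on four or more vertices. Later work has treated local maxima of $I(F,\cdot)$ \cite{BLL}, the sum of the densities of cliques and independent sets \cite{BGLMMV}, and semi-induced variants \cite{BLMPV,DH}, in which some pairs of vertices are unconstrained.

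Complete bipartite graphs are among the main examples in \cite{LMR}. For $y,z\geq 0$ with $y+z\leq 1$, let $G_n(y,z)$ be obtained from $K_n$ by deleting all edges inside two disjoint sets of sizes $\lfloor yn\rfloor$ and $\lfloor zn\rfloor$. Its edge density tends to $1-y^2-z^2$. Define
$$\Phi_t(y,z)=y^t(1-y)+z^t(1-z)\quad\mbox{and}\quad F_{s,t}(y,z)=y^sz^t+y^tz^s,$$
and let $c_{s,t}=\binom{s+t}{s}$ for $s<t$ and $c_{t,t}=\frac12\binom{2t}{t}$. For $s,t\geq2$, the densities of $K_{1,t}$ and $K_{s,t}$ in $G_n(y,z)$ tend to $(t+1)\Phi_t(y,z)$ and $c_{s,t}F_{s,t}(y,z)$. If $y+z=1$, then $G_n(y,z)$ is essentially complete bipartite and $\Phi_t(y,z)=F_{1,t}(y,z)$.

\begin{theo}[Liu, Mubayi and Reiher \cite{LMR}, Section 1.5]\label{thm:LMR}
Let $t\geq 2$. For $x\in[0,\frac12]$ put $s_t(x)=(t+1)F_{1,t}(a,b)$, where $a+b=1$ and $2ab=x$. Then $s_t$ has a unique maximum point $x^\star(t)$, and $I(K_{1,t},x)=s_t(x)$ for all $x\leq x^\star(t)$. Moreover, $x^\star(2)=x^\star(3)=\frac12$, and $\frac{2t}{(t+1)^2}<x^\star(t)<\frac{2}{t+1}$ for $t\geq 4$.
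\end{theo}

From this they derived $I(K_{s,t},x)$ for $x\leq x^\star(t-s+1)$, where $x^\star(1)=\frac12$. They also found the whole function $I(K_{1,2},\cdot)$, which is governed by the minimum triangle density. They left the following problem open, remarking that it seems hard.

\begin{prob}[\cite{LMR}]\label{prob}
Determine $I(K_{1,t},x)$ for $t\geq 3$ and $x\geq x^\star(t)$.
\end{prob}

Our first result solves Problem~\ref{prob}. For $\gamma\in[0,1]$, let
$$\cA_\gamma=\{(y,z):\ y,z\geq 0,\ y+z\leq 1,\ y^2+z^2=\gamma\}.$$

\begin{theo}\label{thm:star}
For every integer $t\geq 3$ and every $x\in[0,1]$,
$$I(K_{1,t},x)=(t+1)\max_{(y,z)\in\cA_{1-x}}\Phi_t(y,z).$$
In particular,
$$I(K_{1,3},x)=\begin{cases}2x(1-x)&\mbox{if } 0\leq x\leq \frac12,\\ 2\sqrt2\,(1-x)^{3/2}-2(1-x)^2&\mbox{if }\frac12\leq x\leq 4\sqrt2-5,\\ 4(1-x)^{3/2}-4(1-x)^2&\mbox{if } 4\sqrt2-5\leq x\leq 1.\end{cases}$$
\end{theo}

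The same graphs turn out to be extremal for almost all other complete bipartite graphs.

\begin{theo}\label{thm:bip}
Let $2\leq s\leq t$ be integers with $s+t\geq 6$. Then for every $x\in[0,1]$,
$$I(K_{s,t},x)=c_{s,t}\max_{(y,z)\in\cA_{1-x}}F_{s,t}(y,z).$$
In particular, $I(K_{t,t},x)=\binom{2t}{t}2^{-t}\min\{x,1-x\}^t$ for every $t\geq 3$.
\end{theo}

The content of both theorems lies in the upper bounds. To our knowledge, the feasible region had not been determined for any of the graphs they cover. Apart from a single edge, only $K_{1,2}$, $K_{2,2}$ and $K_{2,3}$ are omitted, and for these three graphs the formulas fail (see Section~\ref{sec:conc}).

We now describe the method. Symmetrization gives an upper bound that is concave in $x$ (see \cite{LMR}), whereas the functions above are not concave. We follow instead the spectral approach of Chan, Grzesik, Kr\'al' and Noel \cite{CGKN}, as extended to higher powers by Ma and Tang \cite{MT}. There, both the prescribed density and the target density are power sums of eigenvalues, and one optimizes over all admissible spectra. For us the prescribed quantity $1-x$ is the second power sum of the eigenvalues of the complement.

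Two obstacles arise. First, an induced density is not a trace. We bound it by traces of principal submatrices, or of a reweighted matrix, and compare these with the original spectrum. Second, the spectrum does not see the constraint $y+z\leq1$, since two normalized eigenvalues can add up to more than one. We recover this constraint from a third moment when $s=1$, and from the weights when $s=2$. For $s\geq 3$ we combine local trace bounds with a double counting argument and induction on $s$.

Section~\ref{sec:opt} solves the optimization problems we need. Theorems~\ref{thm:star} and~\ref{thm:bip} are proved in Sections~\ref{sec:star} and~\ref{sec:bip}. Section~\ref{sec:conc} discusses the exceptional graphs.

\section{The optimization problems}\label{sec:opt}
Fix $\gamma\in(0,1)$. Let
$$\cR_\gamma=\{(y,z):\ y,z\geq 0,\ y+z\leq 1,\ y^2+z^2\leq \gamma\}\quad\mbox{and}\quad B(y)=\min\big\{1-y,\sqrt{\gamma-y^2}\big\}.$$
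Then $B$ is a decreasing involution of $[0,\sqrt\gamma]$, and $\cR_\gamma$ is the region under its graph. If $\gamma\leq\frac12$, then $\cA_\gamma$ is a full quarter circle. If $\gamma>\frac12$, we always write $a,b$ for the reals with
$$a>b>0,\qquad a+b=1,\qquad a^2+b^2=\gamma,$$
so that $2ab=1-\gamma$. In this case $B(y)=1-y$ on $[b,a]$ and $B(y)=\sqrt{\gamma-y^2}$ elsewhere. A point of the quarter circle with $y\geq z$ then belongs to $\cA_\gamma$ if and only if $y\geq a$.

\subsection{Reduction to two variables}

\begin{lem}\label{lem:merge}
Let $\psi(y)=y^2\eta(y)$, where $\eta\geq0$ on $[0,\sqrt\gamma]$. Let $w_1\geq\dots\geq w_m\geq 0$ satisfy $\sum w_i^2\leq\gamma$.
\begin{itemize}
\item[(i)] Suppose that $\eta(z)\leq\eta(y)$ whenever $0\leq z\leq y$ and $y^2+z^2\leq\gamma$. Then $\sum\psi(w_i)\leq\psi(y)+\psi(z)$ for some $y,z\geq0$ with $y^2+z^2=\gamma$.
\item[(ii)] Suppose that $\eta$ is non-decreasing on $[0,z]$, where $z=\sqrt{\gamma-w_1^2}$. Then $\sum\psi(w_i)\leq\psi(w_1)+\psi(z)$.
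\end{itemize}
\end{lem}
\begin{proof}
For (i), we merge small entries, much as small parts are merged in \cite{BS}. After adding entries, we may assume that $\sum w_i^2=\gamma$ and $m\geq2$. If $m\geq3$, let $w=\sqrt{w_{m-1}^2+w_m^2}$. For $i\in\{m-1,m\}$ we have $w_i\leq w$ and $w_i^2+w^2\leq w_1^2+w^2\leq\gamma$, so $\eta(w_i)\leq\eta(w)$. Hence $\psi(w_{m-1})+\psi(w_m)\leq\psi(w)$. Replace these two entries by $w$, reorder, and repeat until two entries remain.

For (ii), note that $\sum_{i\geq2}\psi(w_i)\leq\eta(z)\sum_{i\geq2}w_i^2\leq\psi(z)$.
\end{proof}

\begin{lem}\label{lem:spread}
Let $t\geq6$ and $\frac12<\gamma\leq(\frac{t}{t+2})^2$. If $w_1,\dots,w_m\in[0,a]$ and $\sum w_i^2\leq\gamma$, then $\sum w_i^t(1-w_i)^2\leq F_{2,t}(a,b)$.
\end{lem}
\begin{proof}
Put $c=\frac t{t+2}$, $\psi(y)=y^t(1-y)^2$ and $\chi(y)=\psi'(y)/y=(t+2)y^{t-2}(1-y)(c-y)$. We claim that
\begin{equation}\label{equ:chi}
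\chi(y)\geq\chi(z)\quad\mbox{whenever } 0<z\leq y \mbox{ and } y^2+z^2\leq c^2.
\end{equation}
Scaling $(y,z)$ up does not increase $\frac{1-y}{1-z}$ or $\frac{c-y}{c-z}$. So we may assume that $(y,z)=(cY,cZ)$ with $Y^2+Z^2=1$. Up to a positive constant factor, $\chi(cY)$ is the product of
$$\chi_1(Y)=Y^{t-6}\cdot\frac{1+2/t-Y}{4/3-Y}\quad\mbox{and}\quad\chi_2(Y)=Y^4(4-3Y)(1-Y).$$
On $(0,1]$, the logarithmic derivative of $\chi_1$ is
$$\frac{t-6}{Y}-\frac{1/3-2/t}{(1+2/t-Y)(4/3-Y)}\geq (t-6)-\Big(\frac t2-3\Big)\geq0,$$
so $\chi_1(Y)\geq\chi_1(Z)$. With $u=YZ\in(0,\frac12]$, we have
$$\chi_2(Y)-\chi_2(Z)=(Y-Z)\Big(\sqrt{1+2u}\,(7-3u^2)-7(1+u-u^2)\Big).$$
This is non-negative, because
$$(1+2u)(7-3u^2)^2-49(1+u-u^2)^2=u^2(7+14u-40u^2+18u^3)$$
and $40u^2\leq20u\leq3+14u$. This proves \eqref{equ:chi}.

Add entries from $[0,a]$ so that $\sum w_i^2=\gamma$. If two entries $y\geq z$ lie in $(0,a)$, increase $y$ and decrease $z$, keeping $y^2+z^2$ fixed, until $y=a$ or $z=0$. During this move, the derivative of $\psi(y)+\psi(z)$ in $y$ is $y(\chi(y)-\chi(z))\geq0$. After finitely many moves, at most one entry lies in $(0,a)$. Since $\gamma=a^2+b^2$, the non-zero entries are then $a$ and $b$, and $\psi(a)+\psi(b)=F_{2,t}(a,b)$.
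\end{proof}

\subsection{Problems in two variables}
We use the generalized Vandermonde lemma \cite[Lemma 2.2]{MT}: for distinct positive reals $c_1,\dots,c_k$ and distinct reals $s_1,\dots,s_k$, the matrix $(c_j^{s_i})$ is non-singular. Equivalently, a non-zero linear combination of $k$ powers has at most $k-1$ positive roots.

\begin{lem}\label{lem:uni}
Let $1\leq s\leq t$ and $q\in\{1,2\}$. There is $r_0\in[1,(t/s)^{1/q}]$ such that the function $(r^s+r^t)/(1+r^q)^{(s+t)/q}$ increases on $[1,r_0]$ and decreases on $[r_0,\infty)$.
\end{lem}
\begin{proof}
The derivative has the same sign as
\begin{equation}\label{equ:P}
P(r)=(s-tr^q)+r^{t-s}(t-sr^q).
\end{equation}
We have $P(r)<0$ when $r^q>t/s$. Being a non-zero combination of at most four powers, $P$ has at most three positive roots. Since $P(1)=0$ and $r^{t-s+q}P(1/r)=-P(r)$, at most one root exceeds $1$. Let $r_0$ be this root if it exists and $P$ changes sign there, and let $r_0=1$ otherwise.
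\end{proof}

For $q=2$, we denote the function in Lemma~\ref{lem:uni} by $f_{s,t}$ and the point $r_0$ by $r_{s,t}$. Thus
\begin{equation}\label{equ:f}
F_{s,t}(y,z)=f_{s,t}(y/z)\cdot(y^2+z^2)^{(s+t)/2}\quad\mbox{and}\quad 1\leq r_{s,t}\leq\sqrt{t/s}.
\end{equation}

The next lemma will handle spectra that violate the constraint $y+z\leq1$.

\begin{lem}\label{lem:arc}
Let $t\geq4$, $\gamma>\frac12$ and $a\leq\frac t{t+1}$. If $0\leq\beta\leq\lambda\leq a$ and $\lambda^2+\beta^2=\gamma$, then
$$\Phi_t(\lambda,\beta)-\beta^{t-3}\Phi_3(\lambda,\beta)\leq\Phi_t(a,b)-\beta^{t-3}\Phi_3(a,b).$$
\end{lem}
\begin{proof}
Let $z=\sqrt{\gamma-y^2}$ and $h_k=\sum_{i=0}^ky^iz^{k-i}$. For every $j\geq3$,
\begin{equation}\label{equ:der}
\frac{d}{dy}\Phi_j(y,z)=y(y-z)\big(jh_{j-3}-(j+1)h_{j-2}\big).
\end{equation}
Let $y$ run over $[\lambda,a]$. Then $b\leq z\leq\beta\leq y$, $y\geq\frac12$ and $y+z\geq1$. It suffices to show that
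$$\Delta:=th_{t-3}-(t+1)h_{t-2}+\beta^{t-3}\big(4(y+z)-3\big)\geq0.$$
Put $a_0=\frac t{t+1}$, $b_0=\frac1{t+1}$, $r=y/z$ and $H=1+r+\dots+r^{t-3}$. Using $\beta\geq z$ and $h_{t-2}=yh_{t-3}+z^{t-2}$, we get
$$\frac{\Delta}{z^{t-3}}\geq\big((t+1)H-4\big)(a_0-y)-(t-3)(z-b_0).$$
As $a\leq a_0$, we have $y\leq a_0$, $z\geq b_0$ and $y^2+z^2\leq a_0^2+b_0^2$. Together with $a_0\leq2y$, this gives
$$z-b_0\leq\frac{z^2-b_0^2}{z}\leq\frac{a_0^2-y^2}{z}\leq3r(a_0-y).$$
It remains to check that $(t+1)H-4\geq3(t-3)r$. For $t=4$ the left side is $1+5r$. For $t\geq5$ it is at least $(t-3)H$, and $H\geq1+r+r^2\geq3r$.
\end{proof}

\section{Induced stars in graphs of given density}\label{sec:star}

\subsection{Some preliminaries}
Let $G$ be a graph with vertex set $V$, where $|V|=n$. We may assume that $G$ has an edge. Let $N(u)$ be the neighborhood of $u$. A tuple of vertices, with repetitions allowed, is {\it independent} if no two of its entries are adjacent. For $S\subseteq V$, let $i_j(S)$ be the number of independent tuples in $S^j$ divided by $n^j$. From now on,
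$$\gamma=i_2(V)=1-2e(G)/n^2\in(0,1).$$
Let $T_{s,t}$ be $n^{-s-t}$ times the number of pairs $(Q,R)\in V^s\times V^t$ of independent tuples such that every entry of $Q$ is adjacent to every entry of $R$. Then $\rho(K_{s,t},G)=c_{s,t}T_{s,t}+O(1/n)$.

The graphs $G_n(y,z)$ give the lower bounds in Theorems~\ref{thm:star} and~\ref{thm:bip}. For the upper bounds, it is enough to find, for each $G$, a point $(y,z)\in\cA_\gamma$ with
\begin{equation}\label{equ:goal}
T_{1,t}\leq\Phi_t(y,z),\qquad\mbox{respectively}\qquad T_{s,t}\leq F_{s,t}(y,z).
\end{equation}
Indeed, along a sequence of graphs with edge density tending to $x$, these points have a subsequence converging to a point of $\cA_{1-x}$.

Replacing all vertices by independent sets of a common size changes neither $\gamma$ nor $T_{s,t}$. Hence Theorem~\ref{thm:LMR} gives
\begin{equation}\label{equ:LMR}
T_{1,t}\leq F_{1,t}(a,b)=\Phi_t(a,b)\quad\mbox{if }\gamma>\tfrac12\mbox{ and }1-\gamma\leq x^\star(t).
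\end{equation}
This also holds for $t=1$, as $T_{1,1}=2ab$.

Let $A$ be the $V\times V$ matrix with $A_{uv}=0$ if $uv\in E(G)$ and $A_{uv}=1/n$ otherwise, the diagonal included. Denote its row sums by $d_u=1-|N(u)|/n$, its eigenvalues by $\lambda_1\geq\dots\geq\lambda_n$, and its principal submatrix on $S$ by $A_S$. We have
$$\sum_i\lambda_i^2=\tr A^2=\gamma\quad\mbox{and}\quad\lambda_1\geq\frac1n\sum_ud_u=\gamma.$$
Every independent tuple in $S^j$ contributes $n^{-j}$ to $\tr A_S^j$. This gives the familiar bound (see for instance \cite{Riv})
\begin{equation}\label{equ:KK}
i_j(S)\leq\tr A_S^j\leq(\tr A_S^2)^{j/2}=i_2(S)^{j/2}\quad\mbox{for }j\geq2.
\end{equation}
Also, if $X$ is a symmetric matrix with non-negative entries and row sums $r_u$, then every real vector $\xi$ satisfies
\begin{equation}\label{equ:row}
|\xi^TX\xi|\leq\sum_{u,v}X_{uv}\frac{\xi(u)^2+\xi(v)^2}{2}=\sum_ur_u\xi(u)^2.
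\end{equation}

The following lemma is our reduction to power sums. Write $w_+=\max\{w,0\}$.

\begin{lem}\label{lem:spec}
For every integer $t\geq3$ and every real $\kappa\geq0$,
$$T_{1,t}\leq\kappa\cdot\frac{\gamma(1-\gamma)}2+\sum_{i=1}^n\big(|\lambda_i|^t-\kappa|\lambda_i|^3\big)_+(1-|\lambda_i|).$$
\end{lem}
\begin{proof}
The function $g(y)=(|y|^t-\kappa|y|^3)_+$ is non-negative and convex on $\mathbb R$. Let $\mu_{v,j}$ be the eigenvalues of $A_{N(v)}$, and let $\zeta_{v,j}$ be corresponding orthonormal eigenvectors, extended by zeros to $V$. By \eqref{equ:KK},
\begin{equation}\label{equ:split}
T_{1,t}=\frac1n\sum_vi_t(N(v))\leq\frac\kappa n\sum_{v,j}|\mu_{v,j}|^3+\frac1n\sum_{v,j}g(\mu_{v,j}).
\end{equation}

Let $\xi_1,\dots,\xi_n$ be orthonormal eigenvectors of $A$ for $\lambda_1,\dots,\lambda_n$. Since $\mu_{v,j}=\sum_i\lambda_i\langle\xi_i,\zeta_{v,j}\rangle^2$, Jensen's inequality yields
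$$\sum_jg(\mu_{v,j})\leq\sum_ig(\lambda_i)\sum_j\langle\xi_i,\zeta_{v,j}\rangle^2=\sum_ig(\lambda_i)\sum_{u\in N(v)}\xi_i(u)^2.$$
Averaging over $v$ and applying \eqref{equ:row} to $A$, we obtain
$$\frac1n\sum_{v,j}g(\mu_{v,j})\leq\sum_ig(\lambda_i)\sum_u(1-d_u)\xi_i(u)^2\leq\sum_ig(\lambda_i)(1-|\lambda_i|).$$

For the other sum in \eqref{equ:split}, fix $v$ and let $r_u$ be the row sums of $A_{N(v)}$. By \eqref{equ:row},
$$\sum_j|\mu_{v,j}|^3\leq\sum_j\mu_{v,j}^2\sum_{u\in N(v)}r_u\zeta_{v,j}(u)^2=\sum_{u\in N(v)}r_u\big(A_{N(v)}^2\big)_{uu}=\frac1n\sum_{u\in N(v)}r_u^2.$$
So $\frac1n\sum_{v,j}|\mu_{v,j}|^3$ is at most $n^{-4}$ times the number of tuples $(v,u_1,u_2,u_3)$ with $u_1,u_2,u_3\in N(v)$ and $u_1u_2,u_2u_3\notin E(G)$. Call these tuples good. They are among the $\gamma(1-\gamma)n^4$ tuples with $vu_1\in E(G)$ and $u_2u_3\notin E(G)$. Exchanging $v$ and $u_1$ preserves this larger set, and it sends a good tuple to one that is not good, because $u_2$ is adjacent to $v$ but not to $u_1$. Hence $\frac1n\sum_{v,j}|\mu_{v,j}|^3\leq\gamma(1-\gamma)/2$, and the lemma follows.
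\end{proof}

\subsection{Proof of Theorem~\ref{thm:star}}
Let $\eta(y)=y^{t-2}(1-y)$ and $\psi(y)=y^2\eta(y)$. Lemma~\ref{lem:spec} with $\kappa=0$ says that
\begin{equation}\label{equ:k0}
T_{1,t}\leq\sum_i\psi(|\lambda_i|),\quad\mbox{where }\sum_i\lambda_i^2=\gamma.
\end{equation}
In view of \eqref{equ:LMR}, only two cases of \eqref{equ:goal} remain.

\medskip
\noindent{\bf Case 1.} $\gamma\leq\frac12$.
\medskip

If $0\leq z\leq y$ and $y^2+z^2\leq\gamma$, then $y+z\leq1$. Therefore $z(1-z)\leq y(1-y)$, and so $\eta(z)\leq\eta(y)$. Now \eqref{equ:k0} and Lemma~\ref{lem:merge}(i) give $T_{1,t}\leq\Phi_t(y,z)$ for some $(y,z)\in\cA_\gamma$.

\medskip
\noindent{\bf Case 2.} $\gamma>\frac12$ and $1-\gamma>x^\star(t)$.
\medskip

By Theorem~\ref{thm:LMR}, we have $t\geq4$ and $2ab>\frac{2t}{(t+1)^2}$, so $a<\frac t{t+1}$. Put $\lambda=\lambda_1$ and $\beta=\sqrt{\gamma-\lambda^2}$. Since $\lambda^2\geq\gamma^2>\gamma/2$, we have $|\lambda_i|\leq\beta<\lambda$ for all $i\geq2$.

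Suppose first that $\lambda\geq a$. Then $(\lambda,\beta)\in\cA_\gamma$ and $\beta\leq b<\frac12$. As $\eta$ increases on $[0,\frac12]$, \eqref{equ:k0} and Lemma~\ref{lem:merge}(ii) give $T_{1,t}\leq\Phi_t(\lambda,\beta)$.

Suppose next that $\lambda<a$. Apply Lemma~\ref{lem:spec} with $\kappa=\beta^{t-3}$. All terms with $i\geq2$ vanish. Moreover, $\beta^t-\kappa\beta^3=0$ and $\gamma(1-\gamma)/2=\Phi_3(a,b)$. Hence, by Lemma~\ref{lem:arc},
$$T_{1,t}\leq\kappa\Phi_3(a,b)+\Phi_t(\lambda,\beta)-\kappa\Phi_3(\lambda,\beta)\leq\Phi_t(a,b).$$
This proves \eqref{equ:goal}, and with it the general formula.

\medskip
Finally, let $t=3$. The value for $x\leq\frac12$ is given by Theorem~\ref{thm:LMR}, so let $\gamma=1-x\leq\frac12$. By \eqref{equ:der}, the derivative of $\Phi_3$ along the arc $y>z$ has the sign of $3-4(y+z)$, which increases with $y$. So the maximum is attained at $y=z=\sqrt{\gamma/2}$ or at $(\sqrt\gamma,0)$. The corresponding values of $4\Phi_3$ are $2\sqrt2\gamma^{3/2}-2\gamma^2$ and $4\gamma^{3/2}-4\gamma^2$. The first is larger exactly when $\sqrt\gamma>2-\sqrt2$, that is, when $x<4\sqrt2-5$. \qed

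\section{Complete bipartite graphs other than stars}\label{sec:bip}
We keep the notation of Section~\ref{sec:star} and let $2\leq s\leq t$.

\subsection{Upper bounds on $T_{s,t}$}
We begin with the counting step behind the reduction to stars in \cite{LMR}:
\begin{equation}\label{equ:ext}
T_{s,t}\leq\frac{1-\gamma}2\cdot T_{s-1,t-1}.
\end{equation}
To see this, remove the last entries from $Q$ and $R$. What remains is counted by $T_{s-1,t-1}$, and the removed vertices form one of the $(1-\gamma)n^2/2$ edges. These data determine $(Q,R)$, since only the end taken from $R$ is adjacent to the first entry of $Q$.

Since $i_2(S)\leq i_1(S)^2$, any two disjoint sets $S,S'$ satisfy $\big(\sqrt{i_2(S)},\sqrt{i_2(S')}\big)\in\cR_\gamma$. For a vertex $u$ and an edge $uv$, define
$$p_u=\sqrt{i_2(N(u))}\quad\mbox{and}\quad\alpha_{uv}=\sqrt{i_2(N(v)\setminus N(u))}.$$
For every edge $uv$, the numbers $p_u$ and $\alpha_{uv}$ are positive, and
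\begin{equation}\label{equ:local}
\alpha_{uv}\leq\min\{d_u,p_v\},\qquad(\alpha_{uv},p_u)\in\cR_\gamma,\qquad(\alpha_{uv},\alpha_{vu})\in\cR_\gamma.
\end{equation}
We write $N(R)$ for the common neighborhood of a tuple $R$.

The first lemma bounds $T_{2,t}$ by a power sum that sees both constraints defining $\cR_\gamma$.

\begin{lem}\label{lem:weight}
There are reals $w_1,\dots,w_m\geq0$ with $\sum w_i^2\leq\gamma$ and $T_{2,t}\leq\sum w_i^tB(w_i)^2$.
\end{lem}
\begin{proof}
We first show that every unit vector $\xi$ satisfies
\begin{equation}\label{equ:unit}
\sum_up_u\xi(u)^2\leq B(w),\quad\mbox{where } w=|\xi^TA\xi|.
\end{equation}
As $p_u\leq1-d_u$, the sum is at most $1-w$ by \eqref{equ:row}. Next, the $u$-th row sum of $A^2$ is $n^{-2}$ times the number of independent pairs whose first entry lies outside $N(u)$. It is therefore at most $\gamma-p_u^2$. Applying \eqref{equ:row} to $A^2$ gives
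$$\sum_up_u^2\xi(u)^2\leq\gamma-\xi^TA^2\xi\leq\gamma-w^2,$$
and \eqref{equ:unit} follows by the Cauchy--Schwarz inequality.

Let $W$ be the diagonal matrix with entries $p_u^{1/t}$. For an independent tuple $R=(u_1,\dots,u_t)$ we have $i_2(N(R))\leq\min_jp_{u_j}^2\leq\prod_jp_{u_j}^{2/t}$. Summing over $R$, we get
$$T_{2,t}\leq\tr\big((W^2A)^t\big)=\tr\big((WAW)^t\big)\leq\sum_i|\mu_i|^t,$$
where $\mu_1,\dots,\mu_m$ are the non-zero eigenvalues of $WAW$. Let $\zeta_1,\dots,\zeta_m$ be corresponding orthonormal eigenvectors. They are supported on $U=\{u:p_u>0\}$. Define
$$\xi_i=\frac{W\zeta_i}{\|W\zeta_i\|},\qquad\theta_i=\xi_i^TA\xi_i=\frac{\mu_i}{\|W\zeta_i\|^2},\qquad w_i=|\theta_i|.$$
By Jensen's inequality and \eqref{equ:unit},
$$\frac{w_i}{|\mu_i|}=\frac1{\|W\zeta_i\|^2}=\sum_{u\in U}p_u^{-2/t}\xi_i(u)^2\geq\Big(\sum_{u\in U}p_u\xi_i(u)^2\Big)^{-2/t}\geq B(w_i)^{-2/t}.$$
Thus $|\mu_i|^t\leq w_i^tB(w_i)^2$.

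It remains to bound $\sum\theta_i^2$. Note that $\xi_i^TA\xi_j=0$ for $i\neq j$. Let $E$ be the span of the $\xi_i$ with $\theta_i>0$, and let $C$ be the compression of $A$ to $E$. Then $C$ is positive definite, and the vectors $e_i=C^{1/2}\xi_i/\sqrt{\theta_i}$ form an orthonormal basis of $E$. Moreover, $e_i^TCe_i=\|C\xi_i\|^2/\theta_i\geq\theta_i$. By Cauchy's interlacing theorem,
$$\sum_{\theta_i>0}\theta_i^2\leq\tr C^2\leq\sum_{\lambda_j>0}\lambda_j^2.$$
The same argument for $-A$ bounds the sum over $\theta_i<0$ by $\sum_{\lambda_j<0}\lambda_j^2$. Hence $\sum w_i^2\leq\gamma$.
\end{proof}

\begin{lem}\label{lem:corner}
If $t\geq3$ and $\gamma>\frac12$, then $T_{2,t}\leq ab\cdot\max_{\cR_\gamma}F_{1,t-1}$.
\end{lem}
\begin{proof}
If $u$ is the first entry of $R$, then $i_2(N(R))\leq i_1(N(R))\,p_u$. Sum this over all independent $t$-tuples $R$. Once $u$ and $v\in N(R)$ are fixed, the other entries of $R$ lie in $N(v)\setminus N(u)$. So \eqref{equ:KK} gives
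$$T_{2,t}\leq\frac1{n^2}\sum_{\{u,v\}\in E(G)}\big(p_u\alpha_{uv}^{t-1}+p_v\alpha_{vu}^{t-1}\big).$$
There are $abn^2$ edges, so it suffices to bound each term by a value of $F_{1,t-1}$ on $\cR_\gamma$.

If $(p_u,p_v)\in\cR_\gamma$, then by \eqref{equ:local} the term is at most $F_{1,t-1}(p_u,p_v)$. Otherwise $p_v>B(p_u)$, and we may assume that $p_v\geq p_u$. By \eqref{equ:local}, the term is at most $\varphi(p_u)+\varphi(p_v)$, where $\varphi(y)=yB(y)^{t-1}$. We have $B(\frac12)=\frac12$. The function $\varphi$ decreases on $[\frac12,\sqrt\gamma]$, since it equals $y(1-y)^{t-1}$ on $[\frac12,a]$ and $y(\gamma-y^2)^{(t-1)/2}$ on $[a,\sqrt\gamma]$.

If $p_u\geq\frac12$, the term is thus at most $2\varphi(\frac12)=F_{1,t-1}(\frac12,\frac12)$. If $p_u<\frac12$, then $p_v>B(p_u)>\frac12$, and the term is at most $\varphi(p_u)+\varphi(B(p_u))=F_{1,t-1}(p_u,B(p_u))$.
\end{proof}

The last lemma uses a weighted form of the classical identity $\sum_{uv}\big(\frac1{\deg u}+\frac1{\deg v}\big)=n$ for graphs without isolated vertices.

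\begin{lem}\label{lem:charge}
If $s\geq3$, then $T_{s,t}\leq\gamma\cdot\dfrac{F_{s,t}(y,z)}{y^2+z^2}$ for some $y\geq z>0$ with $z=B(y)$.
\end{lem}
\begin{proof}
Fixing the first entries of $Q$ and $R$ and using \eqref{equ:KK}, we get
\begin{equation}\label{equ:pairs}
T_{s,t}\leq\frac1{n^2}\sum_{\{u,v\}\in E(G)}F_{s-1,t-1}(\alpha_{uv},\alpha_{vu}).
\end{equation}
For each vertex $u$,
$$\frac1n\sum_{v\in N(u)}\alpha_{vu}\leq\frac1n\sum_{v\in N(u)}i_1(N(u)\setminus N(v))=p_u^2.$$
By \eqref{equ:local}, we have $\alpha_{uv}\leq d_u$ and $p_u\leq B(\alpha_{uv})$. So $\frac1n\sum_{v\in N(u)}\alpha_{uv}\alpha_{vu}B(\alpha_{uv})^{-2}\leq d_u$. Averaging over $u$ gives
$$\frac1{n^2}\sum_{\{u,v\}\in E(G)}\alpha_{uv}\alpha_{vu}\big(B(\alpha_{uv})^{-2}+B(\alpha_{vu})^{-2}\big)\leq\gamma.$$
Comparing this with \eqref{equ:pairs}, we find a point $(y,z)\in\cR_\gamma$ with $y\geq z>0$ such that
$$T_{s,t}\leq\gamma\cdot\Psi(y,z),\quad\mbox{where }\Psi(y,z)=\frac{F_{s-2,t-2}(y,z)}{B(y)^{-2}+B(z)^{-2}}.$$
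If $z=B(y)$, then $\Psi(y,z)=F_{s,t}(y,z)/(y^2+z^2)$. It remains to move $(y,z)$ to this curve without decreasing $\Psi$.

The function $B$ is continuous, and it is differentiable at all but finitely many points. If $z\leq y$ and $(y,z)\in\cR_\gamma$, then $z\leq B(z)$, and hence $z|B'(z)|/B(z)\leq1$. Also $B(z)^{-2}\leq B(y)^{-2}$. Therefore
$$z\frac{\partial}{\partial z}\log\Psi\geq(s-2)-\frac{B(z)^{-2}}{B(y)^{-2}+B(z)^{-2}}\cdot\frac{2z|B'(z)|}{B(z)}\geq s-3\geq0.$$
So we may increase $z$ until $z=B(y)$ or $z=y$. On the diagonal, $\Psi(z,z)=z^{s+t-4}B(z)^2$. This is non-decreasing as long as $z\leq B(z)$, because $s+t-4\geq2$. Hence we may continue along the diagonal until we meet the curve.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bip}}
We first show that if $s+t\geq6$, then
\begin{equation}\label{equ:hom}
T_{s,t}\leq f_{s,t}(r_{s,t})\cdot\gamma^{(s+t)/2}.
\end{equation}
For $s\geq3$ this follows from Lemma~\ref{lem:charge} and \eqref{equ:f}. For $s=2$ and $t\geq4$, let $\eta(y)=y^{t-2}(\gamma-y^2)$. Lemma~\ref{lem:weight} gives $T_{2,t}\leq\sum w_i^2\eta(w_i)$. If $0\leq z\leq y$ and $y^2+z^2\leq\gamma$, then $z^2(\gamma-z^2)\leq y^2(\gamma-y^2)$, so $\eta(z)\leq\eta(y)$. By Lemma~\ref{lem:merge}(i), $T_{2,t}\leq F_{2,t}(y,z)$ for some $y,z\geq0$ with $y^2+z^2=\gamma$. This implies \eqref{equ:hom}.

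If $\gamma\leq\frac12$, or if $\gamma>\frac12$ and $a/b\leq r_{s,t}$, then $\cA_\gamma$ contains a point with $y/z=r_{s,t}$. In these cases \eqref{equ:hom} gives \eqref{equ:goal}. The remaining case is covered by the next statement, in which we allow $s+t<6$ for the sake of the induction.

\medskip
\noindent{\bf Statement ($\star$).} {\it Let $2\leq s\leq t$. If $\gamma>\frac12$ and $a/b\geq r_{s,t}$, then $T_{s,t}\leq F_{s,t}(a,b)$.}
\medskip

We use induction on $s$. By \eqref{equ:f} and Lemma~\ref{lem:uni}, the hypothesis of ($\star$) implies that
\begin{equation}\label{equ:onarc}
F_{s,t}(y,z)\leq F_{s,t}(a,b)\quad\mbox{for all }(y,z)\in\cA_\gamma.
\end{equation}

\medskip
\noindent{\bf Case 1.} $a/b\geq r_{s-1,t-1}$.
\medskip

Suppose that $s\geq3$, or that $s=2$ and $2ab\leq x^\star(t-1)$. Then $T_{s-1,t-1}\leq F_{s-1,t-1}(a,b)$, by induction or by \eqref{equ:LMR}. So \eqref{equ:ext} gives $T_{s,t}\leq abF_{s-1,t-1}(a,b)=F_{s,t}(a,b)$.

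Now let $s=2$ and $2ab>x^\star(t-1)$, which forces $t\geq5$. By Lemma~\ref{lem:uni} with $q=1$, the function $F_{1,t-1}(y,1-y)$ on $[\frac12,1]$ increases until $2y(1-y)=x^\star(t-1)$. In particular, it increases on $[\frac12,a]$. Since $a/b\geq r_{1,t-1}$, the function $F_{1,t-1}(y,\sqrt{\gamma-y^2})$ decreases on $[a,\sqrt\gamma]$. As $F_{1,t-1}$ is symmetric and monotone in each variable, its maximum on $\cR_\gamma$ is $F_{1,t-1}(a,b)$. Lemma~\ref{lem:corner} now gives $T_{2,t}\leq F_{2,t}(a,b)$.

\medskip
\noindent{\bf Case 2.} $a/b<r_{s-1,t-1}$ and $s=2$.
\medskip

We first check that $t\geq6$ and $\gamma\leq(\frac t{t+2})^2$. For $f_{1,t-1}$, the polynomial in \eqref{equ:P} is
$$P(r)=1-(t-1)r^2+(t-1)r^{t-2}-r^t.$$
For $t\leq4$ it is clearly negative when $r>1$. For $t=5$ it equals $(1-r)(1+r-3r^2+r^3+r^4)$, which is also negative when $r>1$, as $1+r^4\geq2r^2$ and $r+r^3\geq2r^2$. Thus $r_{1,t-1}=1$ for $t\leq5$, and so $t\geq6$ in the present case.

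For $t=6$ we have $P(r)=(1-r^2)(1-4r^2+r^4)$. Hence $a/b<2$ and $\gamma<\frac59<(\frac34)^2$. For $t\geq7$, \eqref{equ:f} gives $a/b\leq\sqrt{t-1}$, so
$$\frac1\gamma=1+\frac{2ab}{a^2+b^2}\geq1+\frac{2\sqrt{t-1}}t\geq\Big(1+\frac2t\Big)^2.$$

Take $w_1\geq\dots\geq w_m$ from Lemma~\ref{lem:weight}. If $w_1\leq a$, then Lemma~\ref{lem:spread} gives
$$T_{2,t}\leq\sum w_i^t(1-w_i)^2\leq F_{2,t}(a,b).$$
If $w_1>a$, let $z=\sqrt{\gamma-w_1^2}<b$. The function $y^{t-2}(\gamma-y^2)$ increases on $[0,b]$, because $b^2\leq\gamma/2$. By Lemma~\ref{lem:merge}(ii) and \eqref{equ:onarc},
$$T_{2,t}\leq\sum w_i^t(\gamma-w_i^2)\leq F_{2,t}(w_1,z)\leq F_{2,t}(a,b).$$

\medskip
\noindent{\bf Case 3.} $a/b<r_{s-1,t-1}$ and $s\geq3$.
\medskip

Take $(y,z)$ from Lemma~\ref{lem:charge}. If $y\geq a$, then $(y,z)\in\cA_\gamma$ and we are done by \eqref{equ:onarc}. Otherwise $\frac12\leq y<a$ and $z=1-y$. Put $p=yz\in[ab,\frac14]$. By \eqref{equ:f},
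$$\frac{F_{s,t}(y,z)}{y^2+z^2}=f_{s-1,t-1}(y/z)\cdot p(1-2p)^{(s+t-4)/2}.$$
Since $1\leq y/z\leq a/b<r_{s-1,t-1}$, the first factor is at most $f_{s-1,t-1}(a/b)$. The second factor decreases in $p$ for $p\geq\frac1{s+t-2}$. We have $a/b\leq\sqrt{(t-1)/2}\leq(t-1)/2$, and therefore
$$\frac1{ab}=2+\frac ab+\frac ba\leq t+1\leq s+t-2.$$
So the second factor is at most its value at $p=ab$. Altogether, $F_{s,t}(y,z)/(y^2+z^2)\leq F_{s,t}(a,b)/\gamma$, which gives $T_{s,t}\leq F_{s,t}(a,b)$.

\medskip
Statement ($\star$) is proved, and the general formula follows. For $s=t$ we have $F_{t,t}(y,z)=2(yz)^t$, and the maximum of $2yz$ on $\cA_{1-x}$ is $\min\{x,1-x\}$. \qed

\section{Concluding remarks}\label{sec:conc}
Our formulas do not extend to $K_{1,2}$, $K_{2,2}$ or $K_{2,3}$. A balanced complete tripartite graph has $\gamma=\frac13$ and $(T_{1,2},T_{2,2},T_{2,3})=(\frac29,\frac2{27},\frac2{81})$. The maxima of $\Phi_2$, $F_{2,2}$ and $F_{2,3}$ on $\cA_{1/3}$ are the smaller numbers $\frac13-2\cdot6^{-3/2}$, $\frac1{18}$ and $2\cdot6^{-5/2}$.

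The graph $K_{1,2}$ is settled in \cite{LMR}. The 4-cycle $K_{2,2}$ is the subject of a separate conjecture in that paper, which we do not address. For $K_{2,3}$ our method gives only part of the answer. Lemma~\ref{lem:weight} implies that
$$T_{2,3}\leq\gamma\cdot\max_{w\geq0}w(\gamma-w^2)=6(\gamma/3)^{5/2}.$$
When $\gamma\leq\frac13$, this bound is attained asymptotically by deleting from $K_n$ the edges inside three disjoint sets of size $\lfloor n\sqrt{\gamma/3}\rfloor$. Hence
$$I(K_{2,3},x)=60\Big(\frac{1-x}3\Big)^{5/2}\quad\mbox{for }x\geq\frac23.$$
The range $x\leq\frac12$ is covered by \cite{LMR}. We have not determined the values in between, where we expect two constructions to compete.

\begin{conj}
For every $x\in(\frac12,\frac23)$, the value $I(K_{2,3},x)$ is attained asymptotically either by the graphs $G_n(y,y)$ with $2y^2=1-x$, or by complete tripartite graphs with two equal parts and one smaller part.
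\end{conj}

\end{document}
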